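\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\vspace{2mm}\noindent\textit{Proof}.\ }
\title{\textbf{Characteristic classes of $Q$-manifolds\\ in a fixed dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
The characteristic classes of homological vector fields have been
classified in the stable setting, where a cocycle has to be closed in
all dimensions at once. We fix the dimension $p|q$ and drop this
requirement. We prove that the stable classes still exhaust all
classes, of any degree in $Q$, with fewer than $c(p+1)(q+1)$ covariant
indices, where $c>0$ is an absolute constant. The order of this bound
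is optimal: in all but finitely many dimensions with $q\geq 3$ we
construct a new class with $2(p+1)(q+1)-1$ covariant indices. The main
tool is a vanishing theorem of Brian\c{c}on--Skoda type for smooth
$Q$-manifolds.
\end{abstract}

\noindent\textbf{1.} Consider a smooth supermanifold $M$ of dimension
$p|q$, $q\geq 1$, carrying an odd vector field $Q$ with $Q^2=0$. The Lie
derivative $\delta=L_Q$ is a differential on the tensor fields of type
$(n,m)$, that is, with $n$ contravariant and $m$ covariant indices. Its
cohomology is denoted by $H^{(n,m)}_Q(M)$.

For a symmetric connection $\nabla$ on $M$ put
$$
\Lambda=\nabla Q\,,\qquad \Omega(X)=\delta(\nabla X)-\nabla(\delta X)\,.
$$
Here $\Lambda$ is an odd endomorphism of $TM$, and
$\Omega:TM\to\End\,TM$ is an odd bundle map, the Lie derivative of the
connection. The equation $Q^2=0$ gives
\begin{equation}\label{basic}
\Lambda Q=0\,,\qquad \delta\Omega=0\,,\qquad \delta\Lambda=\Omega(Q)\,.
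\end{equation}
In particular, the tensors
$$
B_j(X_1,\dots,X_j)=\Omega(X_1)\cdots\Omega(X_j)\quad (j\geq0),\qquad
C_j=\Str\,B_j\quad (j\geq 1)
$$
are closed. If $\nabla$ is flat, so are the functions
$A_j=\Str\,\Lambda^{2j+1}$. Up to signs, these are the three series of
\cite{LMS1}.

By a \textit{monomial} we mean a tensor product of factors $Q$, $B_j$
and $C_j$ with permuted indices, taken up to sign. Since $\Omega$ is
symmetric and obeys the Jacobi identity modulo a coboundary, we may and
do require that in each factor $B_j(X_1,\dots,X_j)X_0$ the argument
$X_0$ occupy the lowest-numbered covariant index of that factor.

\head{2.} A \textit{concomitant} is a real linear combination of
expressions formed from $Q$, the curvature and their covariant
derivatives by tensor operations \cite{LMS2,MS}. Its \textit{degree} is
its degree of homogeneity in $Q$. A concomitant $\CC$ is a
\textit{stable cocycle} if $\delta\CC=0$ is a formal consequence of
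$Q^2=0$, valid in all dimensions.

We call $\CC$ a \textit{$(p|q)$-cocycle} if $\delta\CC=0$ follows from
$Q^2=0$ in the single dimension $p|q$. Precisely, the components of
$\delta\CC$, viewed as polynomials in the jets of $Q$ and $\nabla$, must
lie in the ideal generated by the components of $Q^2$ and their
derivatives. Two $(p|q)$-cocycles are \textit{equivalent} if they are
cohomologous on every $Q$-manifold of dimension $p|q$, for every
symmetric connection. The \textit{flat} versions of these notions are
obtained by admitting only flat connections.

\head{3.} The stable cocycles are known. Lyakhovich, Mosman and Sharapov
showed that their classes do not depend on $\nabla$, and announced a
classification of the intrinsic ones \cite{LMS1}. The proof, which rests
on the stability theorem of Fuks \cite{Fu}, appeared in \cite{LMS2},
where the $A$ series was also found to be obstructed for a general
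connection. Mosman and Sharapov \cite{MS} then removed the restriction
to intrinsic classes. We use the outcome in the following form.

\head{Stable classification \cite{LMS2,MS}.} \textit{Modulo the
coboundary of a concomitant, every stable cocycle is a linear
combination of monomials. In the flat case the same holds with
polynomials in the $A_j$ as coefficients.}

\vspace{2mm}
It is pointed out in \cite{MS} that a particular dimension may have
further classes of its own, and this question is left open there. The
operadic generalization of the theorem of Fuks due to Dotsenko \cite{Do}
is also a stable result. Invariant theory applies only when the
dimension is large compared with the size of the expression. So it does
not determine the $(p|q)$-cocycles of any given tensor type, since their
degree is not bounded in advance.

\head{4.} Here we settle the question in a range of optimal order.
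Theorem 1 and its corollary bound the degree of a nontrivial class.
Theorem 2 is the classification in a fixed dimension. Theorem 3 shows
that classes specific to one dimension do exist. Two numbers appear
throughout:
$$
d=\begin{cases} q+\min(p,q), & p>0,\\ \lfloor q/2\rfloor, & p=0,\end{cases}
\qquad K=2(p+1)q-\min(p+1,q)^2 .
$$
Note that $d$ grows linearly with the dimension, while $K\geq(p+1)q$.

We also need the second fundamental theorem of invariant theory
(\cite{BR}; see \cite[Theorem 2.3]{LZ}). Let $S^\lambda$ be the
irreducible $S_e$-module with Young diagram $\lambda$.

\vspace{2mm}\noindent
(SFT) \textit{If $\dim V=a|b$, the kernel of
$\mathbb{R}[S_e]\to\End(V^{\otimes e})$ is the sum of the blocks
$\End\,S^\lambda$ over the diagrams containing the rectangle with $a+1$
rows and $b+1$ columns.}

\head{5.} Let $I$ be the sheaf of ideals generated by the components of
$Q$, and $J$ the one generated by the odd functions. In coordinates
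$(x^i,\theta^a)$ write $f^a=Q^a|_{\theta=0}$.

\head{Theorem 1.} \textit{On any smooth $Q$-manifold of dimension $p|q$,
a closed tensor field $\CC$ whose components lie in $I^{d+1}$ is exact.}

\vspace{2mm}
This is an analogue of the Brian\c{c}on--Skoda theorem \cite{BS}. The
proof uses H\"ormander's Koszul complex method \cite{H}, in the form
employed by Andersson \cite{An} for holomorphic ideals. Our ideal is
only smooth, so we pass to almost holomorphic extensions \cite{Dy}. They
play a similar role in Thilliez's proof of the theorem of Joris
\cite{T}.

\pf Let first $p=0$; we may assume $M$ connected. If some $f^a\neq0$,
then $\CC=\delta(\theta^a\CC/Q^a)$. Otherwise $I\subset J^2$ and
$I^{d+1}=0$. From now on $p>0$.

\vspace{2mm}\textit{Step 1: extension.} By Batchelor's theorem
\cite{Ba}, the functions on $M$ are the sections of $\wedge E^*$ for a
vector bundle $E$ over the body $M_0$. The tensor fields of the given
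type are then the sections of $\wedge E^*\otimes G$ for a graded bundle
$G$. Choose real-analytic structures on $M_0$, $E$ and $G$, and a
complexification $\mathcal{X}$ of $M_0$ to which the bundles extend
holomorphically \cite{WB}. We use charts $z=x+iy$ in which
$M_0=\{y=0\}$.

By Borel's lemma, a smooth function of $x$ has an extension whose
$\bar\partial$ vanishes to infinite order on $M_0$. Two such extensions
agree to infinite order there. Extend in this way the coefficients of
$\delta=Q^i\partial_{x^i}+Q^a\partial_{\theta^a}+L$, where $L$ is a
matrix of functions, and glue by a partition of unity. We obtain an odd
operator of the local form
$$
\tilde\delta=\tilde Q^i\partial_{z^i}+\tilde Q^a\partial_{\theta^a}+\tilde L
$$
on $(0,*)$-forms with values in $\wedge E^*\otimes G$. Put
$D=\bar\partial+\tilde\delta$, and use the same letter for the
underlying derivation of $\wedge E^*$-valued forms. The coefficients of
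$D^2$ vanish to infinite order on $M_0$. The functions
$f^a=\tilde Q^a|_{\theta=0}$ now form a section $f$ of $E$ over
$\mathcal{X}$.

Let $\mathfrak b$ be the ideal generated by $f^a,\bar f^a,\theta^a$ and
$d\bar z^i$. The derivation $D$ takes values in $\mathfrak b$, so $D$
preserves the powers of $\mathfrak b$. Locally $\CC$ is a sum of
products of $d+1$ components of $Q$ with smooth tensors. Replace these
components by those of $\tilde Q$, extend the tensors, and glue. This
gives an extension $\tilde\CC$ with components in $\mathfrak b^{d+1}$
such that $D\tilde\CC$ vanishes to infinite order on $M_0$.

Call a current \textit{negligible} if, near each point of $M_0$, its
coefficients are finite sums of derivatives of measurable functions that
are $O(|y|^j)$ for every $j$. Differential operators preserve this
class, and $D^2$ maps every current into it. A smooth negligible form
vanishes on $M_0$, as one sees by testing it against
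$\varphi(x)t^{-p}\psi(y/t)$ with $t\to0$.

\vspace{2mm}\textit{Step 2: a bounded primitive.} Fix a Hermitian metric
on $E$ and let $s\in\mathfrak b^2$ be the section of $E^*$ dual to $f$.
The $\theta$-free part of $Ds$ is $|f|^2$. On the set $\{f\neq0\}$ put
$u=s(Ds)^{-1}\tilde\CC$. Then
\begin{equation}\label{Du}
Du=\tilde\CC+\rho\,,\qquad
\rho=s(Ds)^{-2}(D^2s)\,\tilde\CC-s(Ds)^{-1}D\tilde\CC\,.
\end{equation}

Say that a form on this set has weight $w$ if its coefficient at
$\theta^\alpha d\bar z^\beta$ is $O(|f|^{w-|\alpha|-|\beta|})$,
uniformly on compact subsets of $\mathcal X$. Weights add under
multiplication, and the elements of $\mathfrak b^w$ have weight $w$. The
finite geometric series shows that $(Ds)^{-1}$ has weight $-2$. Hence
$u$ and $\rho$ have weight $d+1$.

Every term of $u$ and $\rho$ has $|\beta|\leq|\alpha|$. Indeed, this is
true of $Ds$, while $D^2s$ and $D\tilde\CC$ contain at most one
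$d\bar z$ and are multiplied by $s$. Therefore $|\alpha|+|\beta|\leq d$,
and both $u$ and $\rho$ are $O(|f|)$.

If an element of $\mathfrak b^w$ vanishes to infinite order on $M_0$,
interpolation between the two estimates shows that its coefficients are
$O(|f|^{w-1/2-|\alpha|-|\beta|}|y|^j)$ for every $j$. Applying this to
$D^2s$ and $D\tilde\CC$, we get $\rho=O(|f|^{1/2}|y|^j)$.

Extend $u$ and $\rho$ by zero to $\{f=0\}$. Then $\rho$ is negligible.
Let $\chi_t=\chi(|f|/t)$, where $\chi$ is smooth, vanishes near $0$ and
equals $1$ on $[1,\infty)$. The form $D\chi_t$ is $O(1/t)$ and vanishes
outside $\{0<|f|\leq t\}$. So $(D\chi_t)u$ is locally bounded, uniformly
in $t$, and tends to zero pointwise. Passing to the limit in
$D(\chi_tu)$, we see that (\ref{Du}) holds on all of $\mathcal X$ in the
sense of currents.

\vspace{2mm}\textit{Step 3: regularization.} Let $\mathcal D$ be the
sheaf of $(0,*)$-currents with values in $\wedge E^*\otimes G$. Let
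$\mathcal S\subset\mathcal D$ consist of the sums of a smooth form and a
negligible current. We claim that $\bar\partial$ is exact on
$\mathcal D/\mathcal S$ in all degrees, including zero.

A compactly supported current on $\mathbb C^p$ satisfies the
Bochner--Martinelli--Koppelman formula
$v=\bar\partial\mathcal Kv+\mathcal K\bar\partial v$. Here $\mathcal K$
is convolution with a kernel $\kappa$ that is homogeneous of degree
$1-2p$ and smooth off the origin. Let $g$ have compact support and be
$O(|y|^j)$ for every $j$. As $|\mathrm{Im}\,\zeta|\leq|x-\zeta|$ for
real $x$, the integrals
$$
h_\alpha(x)=\int(\partial_y^\alpha\kappa)(x-\zeta)\,g(\zeta)\,d\zeta
$$
are smooth functions of $x$. Split the integration at $|x-\zeta|=2|y|$.
On the outer part use Taylor's formula for $\kappa$, and on both parts
use $g(\zeta)=O(|x-\zeta|^j)$. This gives
$$
(\kappa*g)(x+iy)=\sum_{|\alpha|<j}h_\alpha(x)\frac{y^\alpha}{\alpha!}+O(|y|^j)
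$$
for every $j$. By Borel's lemma, $\kappa*g$ is the sum of a smooth
function and a negligible one. Since $\mathcal K$ commutes with
derivatives, it maps compactly supported sections of $\mathcal S$ into
$\mathcal S$.

Now let $\bar\partial v\in\mathcal S$ near a point, and let $\eta$ be a
cutoff equal to $1$ near that point. In the identity
$$
\eta v=\bar\partial\mathcal K(\eta v)+\mathcal K(\eta\,\bar\partial v)
+\mathcal K(\bar\partial\eta\wedge v)
$$
the second term lies in $\mathcal S$ and the third is smooth near the
point. This proves the claim.

All these sheaves are fine and the complex is bounded, so $\bar\partial$
is also exact on the global sections of $\mathcal D/\mathcal S$. In this
quotient $D^2=0$ and $Du=0$. The component of $u$ of highest form degree
is thus $\bar\partial$-closed, and can be removed by subtracting a
$D$-coboundary. Descending in the form degree, we arrive at
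$u=Dv+w+w'$ with $w$ smooth and $w'$ negligible. Then $Dw-\tilde\CC$ is
smooth and negligible, so it vanishes on $M_0$.

\vspace{2mm}\textit{Step 4: restriction.} Let $\iota$ restrict the
coefficients of a smooth form to $M_0$ and replace $d\bar z^i$ by $Q^i$.
This does not depend on the chart. We have $\iota D=\delta\iota$,
because $\partial_z+\partial_{\bar z}=\partial_x$ and $Q(Q^i)=0$. Hence
$\CC=\delta(\mathrm{Re}\,\iota w)$. $\Box$

\head{6.} To apply Theorem 1 we need a normal form for concomitants. It
is a variant of the graph calculus of \cite{MS}. In normal coordinates
$\xi$ centered at a point, expand $Q$ and the Christoffel symbols:
$$
Q=\sum_{j\geq0}\frac{Q_j(\xi,\dots,\xi)}{j!}\,,\qquad
\Gamma=\sum_{j\geq3}\frac{\Gamma_j(\xi,\dots,\xi;\,\cdot\,,\cdot\,)}{(j-2)!}\,.
$$
The coefficients are tensors of type $(1,j)$. Each $Q_j$ is odd and
symmetric, with $Q_0=Q$ and $Q_1=\Lambda$. Each $\Gamma_j$ is even,
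symmetric in each of its two groups of arguments, and has zero total
symmetrization. By the classical reduction theorems (see
\cite[\S28]{KMS} and \cite{MS}), these tensors and the covariant
derivatives of $Q$ and of the curvature are expressed through each
other. The formulas involve only compositions and are the same in all
dimensions. So are the formulas for $\delta Q_j$ and $\delta\Gamma_j$.

A concomitant is therefore a combination of directed graphs with $m$
incoming and $n$ outgoing legs, whose vertices $Q_j$, $\Gamma_j$ have
$j$ inputs and one output. Graphs are taken modulo the symmetries just
listed and the sign rule. The Taylor expansion of $Q^2=0$ expresses
$Q_{j+1}(Q,\dots)$ through compositions of tensors $Q_i$ with $i\geq1$.
For instance,
\begin{equation}\label{L2}
\Lambda Q=0\,,\qquad Q_2(Q,\cdot)=\pm\Lambda^2 .
\end{equation}
Each use of these relations lowers the number of vertices $Q_0$. So
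every concomitant reduces formally to a combination of \textit{normal}
graphs, in which no $Q_0$ enters a $Q_j$.

In a normal graph each $Q_0$ either enters a $\Gamma_j$ or is
\textit{isolated}, that is, attached to an outgoing leg. Since $Q$ is
odd, at most two copies of it enter a given $\Gamma_j$. We regard them
as part of that vertex. Apart from the isolated ones, the vertices are
then of three sorts:
\begin{itemize}
\item $b$ vertices $\Lambda$;
\item $g$ vertices $F=\Gamma_3(Q;Q,\cdot)$;
\item $v$ vertices with two or more inputs. Of these, $v_0$ are of the
form $\Gamma_j$ with no $Q$ inserted, and so have at least three inputs.
\end{itemize}
If $a\leq n$ is the number of isolated $Q$'s, counting indices gives
\begin{equation}\label{count}
v+v_0\leq\sum(\text{number of inputs}-1)=m-n+a\leq m\,,
\end{equation}
the sum being over the non-isolated vertices.

\head{Lemma 1.} \textit{A normal graph of type $(n,m)$ and degree
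$k>3(m+d)+1$ has its components in $I^{d+1}$.}

\pf Group the vertices $\Lambda$ into maximal chains, open or closed.
By (\ref{L2}), a chain of length $l$ has components in
$I^{\lfloor l/2\rfloor}$. Let $r$ be the sum of these exponents plus the
total number of $Q_0$'s, so that the graph has components in $I^r$.

We have $l\leq3\lfloor l/2\rfloor$ unless $l=1$. A nonzero graph has at
most one closed chain of length one, because $\Str\,\Lambda$ is odd. An
open chain starts at an incoming leg, at a vertex $Q_j$ with $j\geq2$,
or at a vertex $\Gamma_j$. Charge each open chain of length one to its
starting point. A vertex containing $t\geq1$ copies of $Q_0$ then
accounts for degree at most $t+1\leq3t$. Any other vertex with two or
more inputs accounts for degree at most $2$, and an incoming leg for at
most $1$. Thus $k\leq3r+1+2v+m\leq3(r+m)+1$, whence $r>d$. $\Box$

\head{Corollary 1.} \textit{A $(p|q)$-cocycle of type $(n,m)$ is
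equivalent to zero if its degree exceeds $3(m+d)+1$, or if $n>m+d$. In
every dimension, the equivalence classes of each tensor type form a
finite-dimensional space.}

\vspace{2mm}
Indeed, Theorem 1 applies by Lemma 1 in the first case, and by the
inequality $a\geq n-m$ in the second. The homogeneous parts of a cocycle
are cocycles, and by (\ref{count}) there are finitely many normal graphs
of given type and degree.

In the remaining degrees we compare dimension $p|q$ with the stable
situation by means of the following \textit{test data}. Let
$V=V'\oplus\mathbb R\partial_\theta$ with $\dim V'=p|q-1$. Take an odd
polynomial vector field $X$ on $V'$ with $X(0)=0$, and put
$$
Q=\partial_\theta+X-\theta X^2 .
$$
Then $Q^2=0$. Take any tensors $\Gamma_j$, almost all zero, with the
above symmetries, with arguments in $V$ and values in $V'$. They define
a connection on $V$ for which the linear coordinates are normal. All
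coefficients may lie in a Grassmann algebra, and graphs are evaluated at
the origin. If $\CC$ is a $(p|q)$-cocycle, then $\delta\CC$ vanishes on
all test data.

\head{Lemma 2.} \textit{If a nonzero combination of normal graphs of
type $(n,m)$ and degree $k$ vanishes on all test data, then
$k+3m\geq K$.}

\pf Take all covariant arguments in $V'$. At the origin
$Q=\partial_\theta$, while all other vertices have values in $V'$.
Graphs whose isolated $Q$'s sit on different sets of legs thus
contribute to different components. We may fix this set and delete the
isolated $Q$'s.

What remains is a contraction of tensors on $V'$. These tensors are
independent and arbitrary, apart from their formal symmetries: the $Q_j$
restrict to the Taylor coefficients of $X$, and the vertices $\Gamma_j$
with zero, one or two $Q$'s inserted are independent blocks of
$\Gamma_j$. By homogeneity we may also fix the number of vertices of
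each kind.

A graph is now a matching of $e=m+v+g+b$ upper indices with $e$ lower
ones, that is, an element of $S_e$. The space of graphs is obtained from
$\mathbb R[S_e]$ by tensoring with the symmetry types of the vertices
and taking coinvariants of a finite group, which permutes the inputs of
each vertex and the vertices of each kind. This functor is exact, and it
turns the map $\mathbb R[S_e]\to\End(V'^{\otimes e})$ into the
evaluation map. By (SFT), it must therefore be nonzero on some block
$\End\,S^\lambda$ with $\lambda$ containing the rectangle with $p+1$
rows and $q$ columns.

The subgroup $S_b$ permuting the odd vertices $\Lambda$ acts on this
block by conjugation, twisted by the sign. Hence $S^\lambda$ and
$S^\lambda\otimes\mathrm{sgn}=S^{\lambda'}$ have a common constituent
when restricted to $S_b$; here $\lambda'$ is the transposed diagram. By
the branching rule, $b\leq|\lambda\cap\lambda'|$. The union of the
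rectangle and its transpose has $K$ boxes, so
$$
K\leq|\lambda\cup\lambda'|\leq2e-b=2m+2v+2g+b\,.
$$
Finally, $k\geq b+2g+v-v_0$. By (\ref{count}), the right-hand side is at
most $2m+k+v+v_0\leq k+3m$. $\Box$

\head{7.} Corollary 1 disposes of high degrees and Lemma 2 of low ones.
As $d$ is linear and $K$ is quadratic in the dimension, the two ranges
overlap unless $m$ is large or the dimension is small.

\head{Theorem 2.} \textit{Let $q\geq1$, and let $n$ be arbitrary.}

(i) \textit{Suppose that $m=0$ or $6m+3d+2<K$. Then every
$(p|q)$-cocycle of type $(n,m)$ is equivalent to a linear combination of
monomials. In particular, its class does not depend on the connection.
The same holds in the flat case, with polynomials in the $A_j$ as
coefficients.}

(ii) \textit{If $q\geq6m^2+4n$, then no nontrivial linear combination of
monomials of type $(n,m)$ is equivalent to zero.}

\pf (i) Assume that $6m+3d+2<K$, and let $\CC$ be a cocycle of degree
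$k$. By Corollary 1 we may suppose that $k\leq3(m+d)+1$. Reduce
$\delta\CC$ formally to a combination of normal graphs. This combination
has degree $k+1<K-3m$ and vanishes on all test data, so it is zero by
Lemma 2. Thus $\CC$ is a stable cocycle, and the stable classification
applies. In the flat case one omits the vertices $\Gamma_j$ throughout.

Now let $m=0$, in any dimension. By (\ref{count}),
$\CC=\varphi\,Q^{\otimes n}$, where $\varphi$ is a polynomial in the
supertraces of nonempty words in $\Lambda$ and $F$. This settles the
flat case. In general, we have $\Omega=\pm Q_2\pm\Gamma_3(Q;\cdot,\cdot)$,
so that
$$
\Phi:=\delta\Lambda=\pm\Lambda^2\pm F ,
$$
and we may use the letters $\Lambda,\Phi$ instead. On the test data they
induce arbitrary odd and even endomorphisms of $V'$. Hence
$\delta\varphi$ lies in the ideal $\mathcal I$ of trace polynomials that
vanish identically on matrices of size $p|q-1$.

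We use the usual contraction of the Weil algebra. Let $h$ be the odd
derivation with $h\Phi=\Lambda$ and $h\Lambda=0$. Then
$\nu=h\delta+\delta h$ counts letters. Both $h$ and $\nu$ preserve
$\mathcal I$, since they are induced by derivations of the matrix
entries. Removing the constant term of $\varphi$, we obtain
$$
\varphi=\delta(h\nu^{-1}\varphi)+\psi\,,\qquad
\psi=h\nu^{-1}\delta\varphi\in\mathcal I .
$$
It remains to show that $\psi=0$ on every $Q$-manifold of dimension
$p|q$.

Where $f\neq0$, the field $Q$ spans a subbundle of rank $0|1$. It is
annihilated by $\Lambda$, and also by $\Phi$, since
$\delta(\Lambda Q)=0$. The supertraces can thus be computed on the
quotient bundle, of rank $p|q-1$, and $\psi=0$.

On an open set where $f=0$, put $|A|=0$ or $1$ according to the parity
of the coordinate with index $A$. Then $Q^A\in J^{1+|A|}$ and
$\Gamma^A_{BC}\in J^{|A|-|B|-|C|}$, where nonpositive powers mean the
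whole ring. The derivative $\partial_B$ lowers the exponent by at most
$|B|$. So a scalar concomitant of degree $k$ lies in $J^k$. By Lemma 2,
the homogeneous parts of $\psi$ have degree at least $K$. We have $K>q$
except in dimension $0|1$, where $f=0$ means $Q=0$. Again $\psi=0$. The
set $\{f\neq0\}$ and the interior of $\{f=0\}$ have dense union, so
$\psi$ vanishes identically.

\vspace{2mm}
(ii) Let $Q_{\mathfrak s}$ be the Chevalley--Eilenberg field of
$\mathfrak s=\mathfrak{sl}_2(\mathbb R)$ in odd coordinates
$\theta^1,\theta^2,\theta^3$, and put
$\varepsilon=\theta^1\theta^2\theta^3$. On $M_1=\mathbb R^{0|4}$, with a
fourth coordinate $w$, the homological field
$Q_{\mathfrak s}+\varepsilon w\partial_w$ is not exact. Indeed, a
primitive could be chosen even, $\mathfrak s$-invariant and of weight
zero in $w$. It would then have the form
$\alpha\,\theta^a\partial_{\theta^a}+\beta\,w\partial_w$, with coboundary
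$-\alpha(Q_{\mathfrak s}+3\varepsilon w\partial_w)$.

For $t=0,\dots,m$ let
$\mathfrak g_t=\mathfrak{gl}_{2m}\ltimes(\mathbb R^{2m})^{\oplus t}$, so
that $\dim\mathfrak g_t\leq6m^2$. Consider $\Pi\mathfrak g_t\times M_1^n$
with the standard flat connection, completed to dimension $p|q$ by a
linear factor with $Q=0$. Suppose that a combination of monomials is
exact on all these $Q$-manifolds.

Fix a set $\Sigma$ of contravariant indices. Take the component in which
each index $i\in\Sigma$ points along the $i$th copy of $M_1$ and all
other indices point along $\Pi\mathfrak g_t$. Evaluate it at the origin
of $\Pi\mathfrak g_t$ and of the added factor. This operation is a chain
map. It retains only the monomials that carry $Q$ exactly on $\Sigma$,
and it turns $\Omega$ into the bracket of $\mathfrak g_t$, up to sign.
By the K\"unneth formula, the corresponding combination of products of
$B_j$ and $C_j$ vanishes on $\mathfrak g_t$.

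On arguments from $\mathfrak{gl}_{2m}$, the tensor $C_j$ equals
$\pm t\,\mathrm{tr}(X_1\cdots X_j)$ plus a term independent of $t$. The
tensor $B_j$ is an iterated commutator, in which $X_1\cdots X_jX_0$ is
the only word ending in $X_0$. If the combination were nontrivial, its
top coefficient in $t$ would be a nontrivial multilinear relation among
words and traces. Pairing each output with one more matrix, we would get
a nonzero multilinear trace identity in at most $2m$ matrices of size
$2m$. This contradicts (SFT). $\Box$

\head{8.} It is natural to ask whether the restriction on $m$ in part
(i) can be dropped. It cannot. Let $N=(p+1)(q+1)$, and let
$\pi\in\mathbb R[S_N]$ be the central idempotent of the rectangle with
$p+1$ rows and $q+1$ columns. Put $\mathcal U=\Pi\End\,TM$. Regard
$\Omega$ as an even map $TM\to\mathcal U$ and $\Lambda$ as an even
section of $\mathcal U$. Define
\begin{equation}\label{S}
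S=\pi\circ\bigl(\Omega^{\otimes(N-1)}\otimes\Lambda\bigr):\
TM^{\otimes(N-1)}\longrightarrow\mathcal U^{\otimes N}.
\end{equation}
This is a concomitant of type $(N,2N-1)$. It is modeled on the
Godbillon--Vey expression $\varphi\,(d\varphi)^p$, with $\Lambda$ in
place of the divergence $\varphi$.

\head{Theorem 3.} \textit{The tensor $S$ is a $(p|q)$-cocycle, and its
class does not depend on the connection. Let $q\geq4$ and $p+q\geq6$, or
let $q=3$ and $p\geq6$. Then there is a flat $Q$-manifold $M$ of
dimension $p|q$ on which $[S]$ does not lie in the
$H_Q^{(0,0)}(M)$-module generated by the monomials. In particular, $[S]$
is not generated by $[Q]$ and the $A$, $B$ and $C$ series.}

\pf By (SFT), $\pi$ annihilates $TM^{\otimes N}$. It also commutes with
$\Omega^{\otimes N}$. Hence
\begin{equation}\label{kill}
\pi\circ\bigl(\Omega^{\otimes(N-1)}\otimes\Omega(X)\bigr)=0
\end{equation}
for every vector field $X$. Taking $X=Q$ and using (\ref{basic}), we get
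$\delta S=0$.

For independence of the connection we adapt the argument of
\cite{LMS1}, leaving the parameters out of the tangent bundle so that
its rank does not change. Let $\nabla_t=(1-t)\nabla_0+t\nabla_1$ and
$\hat\delta=\delta+\tau\partial_t$, with $\tau$ odd. The tensors
$\Lambda_t=\nabla_tQ$ and
$\hat\Omega(X)=\hat\delta(\nabla_tX)-\nabla_t(\hat\delta X)$ satisfy
(\ref{basic}) with $\hat\delta$ in place of $\delta$. Formula (\ref{S})
therefore gives a $\hat\delta$-cocycle $S_t+\tau\Psi_t$. It follows that
$S_1-S_0=\delta\int_0^1\Psi_t\,dt$.

For the example take $M=V=\mathbb R^{p|q}$ with its standard connection.
Let $\theta^a$, $Q_{\mathfrak s}$ and $\varepsilon$ be as in the proof
of Theorem 2(ii). We choose a quadratic homological field $Q'$ and two
linear fields $U$, $Y$.

If $q\geq4$, let $c$ be a fourth odd coordinate and let $w^i$ be the
remaining $p+q-4\geq2$ coordinates. Put
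$$
Q'=Q_{\mathfrak s}+c\sum_iw^i\partial_{w^i}\,,\qquad
U=w^1\partial_{w^1}\,,\qquad Y=w^1\partial_{w^2}\,.
$$
If $q=3$, let $\mathfrak s$ act on
$\mathbb R^p=\mathbb R^2\oplus\mathbb R^2\oplus\mathbb R^{p-4}$,
irreducibly on each summand. Let $Q'$ be the Chevalley--Eilenberg field
of this action. Let $U$ correspond to the projection onto the first
summand, and $Y$ to an intertwiner of the first summand onto the second.

Identify linear fields with constant endomorphisms. In both cases the
map $\Omega_0:X\mapsto\pm\partial_XQ'$ is injective on $V$, and neither
$U$ nor $Y$ lies in its image. Both fields commute with $Q'$, the field
$U$ is even and diagonalizable, and $[Y,U]=\pm Y$. Set
$$
Q=Q'+\varepsilon U .
$$
This field is homological, and $\Omega_0$ is the value of its tensor
$\Omega$ at the origin.

For a homogeneous endomorphism $Z$ put
$T(Z)=\pi\circ(\Omega_0^{\otimes(N-1)}\otimes Z)$. We claim that
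$T(Z)\neq0$ whenever $Z\notin\Omega_0(V)$. The part of
$(\Omega_0(V)\oplus\mathbb RZ)^{\otimes N}$ linear in $Z$ is the
$S_N$-module induced from $V^{\otimes(N-1)}$. By (SFT), the latter
contains every irreducible $S_{N-1}$-module. So the induced module
contains every irreducible $S_N$-module. The central element $\pi$ is
then nonzero on it, and hence on the generating subspace
$\Omega_0(V)^{\otimes(N-1)}\otimes Z$. This proves the claim.

Let $M'=\Pi\mathfrak s\subset M$ be the $Q$-invariant submanifold on
which all coordinates other than the $\theta^a$ vanish. Restrict the
coefficients of tensor fields to $M'$. This is a chain map onto the
complex of polynomials in $\theta$ with values in constant tensors. The
differential of that complex is $\partial_{\mathfrak s}+\varepsilon L_U$,
where $\partial_{\mathfrak s}$ is the Chevalley--Eilenberg differential.
The actions of $\mathfrak s$ and $U$ on constant tensors are semisimple
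and commute. Let $\ell$ take the coefficient of $\varepsilon$ and
project it equivariantly onto their joint invariants. As $\mathfrak s$
is unimodular, $\ell$ vanishes on coboundaries.

The Euler field $\mathcal E$ of $V$ satisfies
$$
\delta\mathcal E=-Q-2\varepsilon U\,,\qquad
\Omega(\mathcal E)=\Lambda+2\nabla(\varepsilon U)\,.
$$
By (\ref{kill}), we may replace $\Lambda$ in (\ref{S}) by
$-2\nabla(\varepsilon U)$. The vector field $U$ vanishes on $M'$, and
$\Omega|_{M'}$ differs from $\Omega_0$ by terms quadratic in $\theta$.
Hence $S|_{M'}=\pm2\varepsilon\,T(U)$. The tensor $T(U)$ is invariant
under $\mathfrak s$ and $U$, so $\ell(S)=\pm2T(U)$. Since
$L_Y\Omega_0=0$, we find
\begin{equation}\label{LY}
L_Y\,\ell(S)=\pm2T(Y)\neq0\,.
\end{equation}

Now let $\varphi$ be a closed function and $\gamma$ a monomial. If
$\gamma$ has a factor $Q$, then $\varphi\gamma$ is exact on $M'$,
because $Q=-\delta\mathcal E$ there. Otherwise $\gamma|_{M'}$ differs
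from its value $\gamma_0$ at the origin by terms quadratic in $\theta$.
Moreover, $\varphi|_{M'}$ is cohomologous to $\alpha+\beta\varepsilon$
with constant $\alpha,\beta$. So $\ell(\varphi\gamma)=\beta\gamma_0$,
and this tensor is built from $\Omega_0$ alone. In either case
$L_Y\,\ell(\varphi\gamma)=0$. Comparison with (\ref{LY}) finishes the
proof. $\Box$

\head{9.} Let $\mu(p|q)$ be the least $m$ for which some $(p|q)$-cocycle
with $m$ covariant indices is not equivalent to a stable one. Put
$\mu(p|q)=\infty$ if there is no such $m$.

\head{Corollary 2.} \textit{There is an absolute constant $c>0$ such
that $\mu(p|q)\geq c(p+1)(q+1)$ for all $p\geq0$ and $q\geq1$. In the
dimensions listed in Theorem 3,}
$$
c(p+1)(q+1)\leq\mu(p|q)\leq2(p+1)(q+1)-1\,.
$$

\pf The upper bound is Theorem 3. Theorem 2 gives $\mu\geq1$ and
$\mu\geq(K-3d-2)/6$. Let $s\leq t$ be the numbers $p+1$ and $q$, so that
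$K=2st-s^2$ and $2st\geq(p+1)(q+1)$. It suffices to check that
$K-3d\geq st/3$ with finitely many exceptions. If $s=1$, this follows
from $d\leq\max(t/2,2)$. If $s\geq2$, we use $d<s+t$. Then $K-3d$ is at
least $st/2-88$ for $s\leq8$, and at least $st-6t$ for $s\geq9$. $\Box$

\vspace{2mm}\noindent\textit{Remark}. We have determined the order of
growth of $\mu(p|q)$, but not its exact value. We also leave open
whether $\mu(p|q)$ is finite for $q\leq2$, and in the finitely many
dimensions with $q\geq3$ not covered by Theorem 3. The bound in Theorem
2(ii) is not claimed to be optimal. Some bound is needed there, since by
Theorem 1 the monomial $Q^{\otimes(d+1)}$ is always exact.

\end{document}
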